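\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\II}{\mathrm{II}}

\title{On lines and rational points of smooth surfaces\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset\PP^3$ be a smooth surface of degree $d\geq 3$ over $\F_q$, of characteristic $p>d$. We prove that the lines of $S$ which occur in Voloch's Frobenius scheme have multiplicity one, as expected by Aubry and Voloch. We then bound the number $N$ of rational points of $S$. If $S$ contains $m$ rational lines and $q>7d-15$, then
\[
6N\leq d(d+q-1)(d+2q-2)+m(q-d-1+12/d).
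\]
For smaller $q$ the same holds whenever the Frobenius curve of $S$ is reduced. The bound is attained by Fermat surfaces, and a refinement of it is an equality for every smooth cubic surface.
\end{abstract}

\section*{Introduction}

When the degree of a variety is large compared with the size of the finite field of definition, projective methods often estimate the number of rational points better than cohomology does. The basic example is the theorem of St\"ohr and Voloch on curves (\cite{SV}). A rational point is fixed by Frobenius, so it is one of the points whose Frobenius image lies on the tangent line, and these can be counted by B\'ezout's theorem.

Voloch carried this method over to surfaces (\cite{V}). Let $S\subset\PP^3$ be a smooth surface of degree $d$ over $\F_q$, with equation $f=0$ and with $N$ rational points. Put $x^q=(x_0^q,\dots,x_3^q)$ and expand
\begin{equation}\label{fk}
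f(x+tx^q)=f_0(x)+f_1(x)\,t+\dots+f_d(x)\,t^d .
\end{equation}
Thus $f_0=f$ and $\deg f_k=d+k(q-1)$. We call
\[
C=\{f_0=f_1=0\}\qquad\text{and}\qquad X=\{f_0=f_1=f_2=0\}
\]
the \emph{Frobenius curve} and the \emph{Frobenius scheme} of $S$. The expected degree of $X$ is
\[
\Delta=d(d+q-1)(d+2q-2),
\]
and an isolated rational point of $X$ has multiplicity at least $6$. However, $X$ contains every rational line of $S$. If there are $m$ such lines, and $q=p$ is a prime with $2<d<p$, Voloch's estimate is
\begin{equation}\label{voloch}
6N\leq\Delta+6m(p+1).
\end{equation}
Since $m$ can be of order $d^2$, the last term can be the dominant one.

Recently Aubry and Voloch (\cite[Theorem 2.2]{AV}) computed the part of $\Delta$ absorbed by the lines, and obtained
\begin{equation}\label{av}
6N\leq\Delta+m(3p-3d+10+m).
\end{equation}
They assume that the lines have multiplicity one in $X$. They check this for Fermat surfaces and in other examples, and they leave open the following statement, which they expect to be true (\cite[Remark 2.4]{AV}):

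\smallskip
{\it on a smooth surface of degree $2<d<p$, every line of $X$ occurs with multiplicity one.}
\smallskip

Even under this assumption, (\ref{av}) is weaker than (\ref{voloch}) as soon as $m>3p+3d-4$.

Our purpose is to prove the statement above, and to replace the last term of (\ref{voloch}) and (\ref{av}) by one which is attained. Let $m'$ be the number of lines of $S$, over the algebraic closure, which are not rational and which meet their image under Frobenius. We obtain the following result.

\begin{thm}\label{main}
Let $S\subset\PP^3$ be a smooth surface of degree $d\geq3$ over $\F_q$, of characteristic $p>d$. Then $C$ is a curve, and:
\begin{enumerate}
\item every line contained in $X$ is rational, and has multiplicity one both in $C$ and in $X$;
\item if $q>7d-15$, or if $d=3$, then $C$ is reduced;
\item if $C$ is reduced, then
\begin{equation}\label{bound}
6N\leq\Delta+m\Big(q-d-1+\frac{12}{d}\Big)-m'q\,;
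\end{equation}
\item equality holds in (\ref{bound}) for every smooth cubic surface, and for the Fermat surface $x_0^d+x_1^d=x_2^d+x_3^d$ when $q=p=2d+1$.
\end{enumerate}
\end{thm}

The coefficient of $m$ in (\ref{bound}) is less than one third of the one in (\ref{av}), and less than one sixth of the one in (\ref{voloch}). Bauer and Rams proved that $m\leq 11d^2-30d+18$ for $p>d$ (\cite[Theorem 1.1]{BR}). So for $q>7d-15$ every smooth surface satisfies
\[
6N\leq\Delta+(11d^2-30d+18)\Big(q-d-1+\frac{12}{d}\Big).
\]
For instance, if $d$ is large and $p$ is slightly greater than $7d$, this bounds $N$ by about $31d^3$. With the same estimate for $m$, (\ref{voloch}) gives about $97d^3$, while the elementary bound $N\leq(d-1)(p+1)^2+p+1$ of \cite{V} gives about $49d^3$.

The condition $q>7d-15$ is automatic if $q\neq p$. For primes $d<p\leq 7d-15$ and $d>3$, we prove (\ref{bound}) only under the assumption that $C$ is reduced. In the proof of (\ref{av}), the statement that all one-dimensional components of $X$ are lines is quoted from \cite{V}. Together with part 1, it would make our assumption superfluous. We do not use that statement, because in this range of $p$ we have not been able to verify it for components contained in the parabolic curve of $S$. Part 1 holds for all $p>d$.

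We start from the same residual intersection as \cite[Lemma 2.1]{AV}. The gain comes from two facts. A rational point lying on exactly one rational line still contributes at least $2$ to the residual intersection. Moreover, the points where many lines meet are controlled by the ramification of the Gauss map along the lines, a tool which goes back to Segre (\cite{S}).

In \S\ \ref{prel} we describe the singular points of $C$ by means of the second fundamental form, and we prove part 1. In \S\ \ref{mult} we show that a multiple component of $C$ forces $q\leq7d-15$. The inequality (\ref{bound}) is proved in \S\ \ref{red}, and the two cases of equality are treated in \S\ \ref{eq}.

\bigskip
\noindent{\bf Notation and standing assumptions}

\begin{enumerate}
\item Points, lines and curves are taken over an algebraic closure $K$ of $\F_q$. ``Rational'' means defined over $\F_q$, and $F$ is the $q$-th power Frobenius map of $\PP^3$.

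\item $S$ is smooth of degree $d$, with $3\leq d<p$, and $H$ is the class of a plane section. A line $L\subset S$ has $L^2=2-d<0$, so $S$ contains finitely many lines.

\item $\II\colon\mathrm{Sym}^2T_S\to\OO_S(d)$ is the second fundamental form. In an affine chart, it is the restriction of the Hessian of $f$ to the tangent planes.

\item If $P\in S$ is a rational point, $r_P$ is the multiplicity at $P$ of the section of $S$ by its tangent plane at $P$. We denote by $n_P$ the number of rational lines of $S$ through $P$, and by $n'_P$ the number of non-rational ones. Then $2\leq r_P\leq d$ and $n_P+n'_P\leq r_P$. Since $F$ permutes the lines through $P$, we have $n'_P\neq1$.

\item Affine charts are always taken with respect to rational coordinates. The forms $f_k$ are compatible with rational changes of coordinates.
\end{enumerate}

\section{Preliminary results}\label{prel}

By the Euler sequence, $x^q$ defines a section $v$ of $T_{\PP^3}(q-1)$. In the chart $x_0=1$, with coordinates $y=(y_1,y_2,y_3)$, it is the vector field $v=y^q-y$. Its scheme of zeros is the reduced set of rational points. We denote by $D=\sum v_i\,\partial/\partial y_i$ the corresponding derivation. We write $f$ also for the affine equation of $S$, and we set
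\[
f(y+tv)=h_0+h_1t+\dots+h_dt^d .
\]
Comparing with (\ref{fk}) we get $\sum f_kt^k=\sum h_kt^k(1+t)^{d-k}$. So in this chart $f_k\equiv h_k$ modulo $(h_0,\dots,h_{k-1})$.

We have $Dv=-v$, hence $D(y+tv)=(1-t)v$. Also $f(y+v)=f(y^q)=f(y)^q$. These two remarks give
\begin{equation}\label{ident}
Dh_k=(k+1)h_{k+1}-kh_k,\qquad\qquad h_1+\dots+h_d=0\ \text{ on } S .
\end{equation}
All the $h_k$ vanish on every rational line of $S$. We begin with a converse.

\begin{lemma}\label{invariant}
Let $Z\subset S$ be an irreducible subvariety of positive dimension which meets our chart, and let $I$ be its ideal. Assume either that all the $h_k$ belong to $I$, or that $D(I)\subset I$. Then $Z$ is a rational line.
\end{lemma}

\begin{proof}
Since $h_0\in I$ and $d<p$, the second assumption implies the first, by (\ref{ident}) and induction on $k$. So for every non-rational point $P$ of $Z$ in the chart, the line joining $P$ and $F(P)$ lies on $S$. There are finitely many such lines, hence $Z$ is a line $L$. Moreover $F(P)\in L$ for infinitely many $P\in L$. Therefore $F(L)=L$.
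\end{proof}

\begin{cor}\label{simple}
The form $f_1$ does not vanish identically on $S$. If $f_2$ vanishes on a component $Z$ of $C$ of multiplicity one, then $Z$ is a rational line.
\end{cor}

\begin{proof}
If $h_1=Df$ vanished on $S$, then $D$ would preserve the ideal of $S$, against Lemma \ref{invariant}. For the second assertion, note that $h_0$ and $h_1$ generate the ideal of $Z$ at its generic point. Both $Dh_0=h_1$ and $Dh_1=2h_2-h_1$ vanish on $Z$. So $D$ preserves the ideal of $Z$, and Lemma \ref{invariant} applies.
\end{proof}

Since $h_1=df(v)$, the curve $C$ is the locus where $v$ is tangent to $S$. From $dv=-dy$ we get $dh_1=\mathrm{Hess}(f)(v,\cdot)-df$. Hence
\begin{equation}\label{sing}
P\in C\ \text{ is singular on } C\quad\Longleftrightarrow\quad \II_P(v,\cdot)=0 .
\end{equation}
At such a point we also have $2h_2=\II_P(v,v)=0$. So every multiple component of $C$ lies in $X$, and $\II$ is degenerate along it.

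Let now $L\subset S$ be any line. Choose coordinates, not necessarily rational, such that $L=\{x_2=x_3=0\}$. Then
\[
f\equiv x_2A(x_0,x_1)+x_3B(x_0,x_1)\mod (x_2,x_3)^2 ,
\]
where $A$ and $B$ have degree $d-1$. They have no common zero, because $S$ is smooth. The map $(A:B)\colon L\to\PP^1$ is the restriction of the Gauss map. Its degree is $d-1<p$, so it is separable. Therefore the Jacobian
\begin{equation}\label{W}
W_L=A_{x_0}B_{x_1}-A_{x_1}B_{x_0}
\end{equation}
is a non-zero form of degree $2d-4$. We can now prove part 1 of Theorem \ref{main}.

\begin{thm}\label{lines}
No line is a multiple component of $C$. Every line contained in $X$ is rational and has multiplicity one in $X$.
\end{thm}

\begin{proof}
At a point of $L$, the tangent plane of $S$ is spanned by $L$ and by the vector $(0,0,B,-A)$. The Hessian of $f$ pairs this vector with $\partial/\partial x_0$ and $\partial/\partial x_1$ to give
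\[
A_{x_0}B-B_{x_0}A=\frac{x_1W_L}{d-1},\qquad
A_{x_1}B-B_{x_1}A=-\frac{x_0W_L}{d-1}.
\]
So at a general point of $L$ the direction of $L$ is isotropic for $\II$, but it is not in the kernel of $\II$. A binary quadratic form with such a direction is non-degenerate. Since $v\neq0$ at a general point of $L$, it follows from (\ref{sing}) that $C$ is not singular along $L$.

The second assertion follows from Corollary \ref{simple} and from the inclusion of schemes $X\subset C$.
\end{proof}

We shall need local equations at a rational point $P\in S$. Take rational affine coordinates $(y,z)=(y_1,y_2,z)$ centered at $P$, with tangent plane $z=0$. Formally, $S$ is a graph $z=\varphi(y)$, where $\varphi=\varphi_r+\varphi_{r+1}+\cdots\in\F_q[[y_1,y_2]]$, the $\varphi_j$ are homogeneous, and $r=r_P$. Define $\psi_k\in K[[y_1,y_2]]$ by
\begin{equation}\label{psi}
\varphi\big((1-t)y+ty^q\big)-(1-t)\varphi(y)-t\varphi(y)^q=\sum_{k\geq1}\psi_k\,t^k .
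\end{equation}
Since $f$ is the product of $\varphi-z$ and a unit $u$, on $S$ we have $h_1=u\psi_1$ and $h_2\equiv u\psi_2$ modulo $\psi_1$. Let $\mm=(y_1,y_2)$.

\begin{lemma}\label{local}
The curve $C$ has multiplicity exactly $r_P$ at $P$. Moreover $\psi_1+\psi_2\in\mm^{\max(3,r_P)}$, and $\psi_1+\psi_2\in\mm^4$ if $\varphi_3=0$.
\end{lemma}

\begin{proof}
By Euler's formula, the initial form of $\psi_1$ is $(1-r)\varphi_r$, which is not zero because $2\leq r<p$. The left hand side of (\ref{psi}) vanishes for $t=1$, so $\psi_1+\psi_2=-\sum_{k\geq3}\psi_k$. For $k\geq3$, the term $\varphi_j$ contributes to $\psi_k$ only if $j\geq k$, and its contribution lies in $\mm^j$.
\end{proof}

\section{The curve $C$ has a multiple component}\label{mult}

Here we prove part 2 of Theorem \ref{main}. We estimate in two opposite ways the number of rational points on a multiple component.

\begin{thm}\label{reduced}
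If $C$ is not reduced, then $d\geq4$ and $q\leq7d-15$.
\end{thm}

\begin{proof}
Let $Z$ be an irreducible component of $C$, of degree $e$ and multiplicity $\mu\geq2$. By Theorem \ref{lines}, $Z$ is not a line. We have seen that $h_1$ and $h_2$ vanish on $Z$. If $d=3$, then $h_3$ also vanishes on $Z$ by (\ref{ident}), against Lemma \ref{invariant}. So $d\geq4$.

The next fact is also stated in \cite[\S\ 2]{BR}; we give a direct proof.

\smallskip\noindent
{\bf Claim}. {\sl The form $\II$ does not vanish identically along $Z$.}

\smallskip\noindent
Let $M_x$ be the Hessian of the homogeneous form $f$ at a point $x\neq0$ of the cone over $Z$. Euler's formula gives $M_x(x,\cdot)=(d-1)\,df_x\neq0$. If the claim is false, then $M_x$ restricts to zero on the hyperplane $\ker df_x\subset K^4$. So $M_x=df_x\otimes\ell_x+\ell_x\otimes df_x$ for a unique linear form $\ell_x$. Since $df_x$ is nowhere zero, the coefficients of $\ell_x$ are regular in $x$, and they are homogeneous of degree $-1$. They are thus sections of $\OO_Z(-1)$, hence zero. This gives $M_x=0$, a contradiction, and the claim is proved.

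\smallskip
Let $\nu\colon\widetilde Z\to Z$ be the normalization. Let $E$ be the divisor of zeros of $\nu^*v$, and put $j=\deg E$. Then $E$ is the scheme-theoretic inverse image of the set of rational points. That set is cut out by the forms $x_ax_b^q-x_bx_a^q$, so
\begin{equation}\label{j1}
j\leq(q+1)e .
\end{equation}

The section $\nu^*v$ spans a line subbundle of $\nu^*T_S$ of degree $j-(q-1)e$. Since $\nu^*T_S$ has degree $(4-d)e$, the quotient $\mathcal Q$ has degree $(q-d+3)e-j$. By (\ref{sing}) and the Claim, $\II$ induces a non-zero section $\sigma$ of $\mathcal Q^{-2}\otimes\nu^*\OO(d)$. Therefore
\begin{equation}\label{j2}
\deg(\sigma)=2j-(2q-3d+6)e\geq0 ,
\end{equation}
where $\deg(\sigma)$ is the number of zeros of $\sigma$.

\smallskip\noindent
{\bf The case $\mu\geq3$.} By Lemma \ref{local}, every rational point $P\in Z$ has $r_P\geq3$, that is $\II_P=0$. So $\sigma$ vanishes on $E$. Then (\ref{j2}) gives $j\geq(2q-3d+6)e$. By (\ref{j1}) we get $q\leq3d-5\leq7d-15$.

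\smallskip\noindent
{\bf The case $\mu=2$.} Let $(f,g)$ be the maximal ideal of the local ring of $\PP^3$ at the generic point of $Z$. We can write $h_1=af+bg^2$, where $b$ is a unit. By Lemma \ref{invariant}, $D$ does not preserve the ideal $(f,g)$. Since $Df=h_1$ belongs to it, $Dg$ is a unit. We apply $D$ twice to $h_1$ and use (\ref{ident}). Since $h_0,h_1,h_2$ vanish on $Z$, we find
\[
6h_3\equiv D^2h_1\equiv2b\,(Dg)^2\mod(f,g).
\]
So $f_3$ does not vanish identically on $Z$.

On the other hand, (\ref{ident}) gives $h_3=-(h_4+\dots+h_d)$ on $Z$. Each $h_k$ lies in the $k$-th power of the ideal generated by the components of $v$. So $\nu^*f_3$ vanishes on $4E$, and
\[
4j\leq(d+3q-3)e .
\]
Together with (\ref{j2}), this yields $2(2q-3d+6)\leq d+3q-3$, that is $q\leq7d-15$.
\end{proof}

\section{The curve $C$ is reduced}\label{red}

Throughout this section we assume that $C$ is reduced. Let $\Lambda$ be the sum of the $m$ rational lines of $S$, and write $C=\Lambda+R$; the divisor $R$ may be zero. The form $f_2$ vanishes on $\Lambda$, so it defines a section $s$ of $\OO_S((d+2q-2)H-\Lambda)$. By Corollary \ref{simple}, $s$ does not vanish identically on any component of $R$. For $P\in R$ we set
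\[
i_P=\dim_K\OO_{R,P}/(s),
\]
and for $P\notin R$ we set $i_P=0$.

\begin{prop}\label{fine}
We have
\[
6N\leq\Delta+m(q-3d+9)-m'q+\sum_{n_P\geq4}(n_P-2)(n_P-3),
\]
where the sum is over the rational points lying on at least four rational lines.
\end{prop}

We deduce the proposition from two local estimates, which are proved afterwards.

\begin{lemma}\label{nonrat}
Let $P$ be a non-rational point of a non-rational line $L\subset S$, and assume that $F(P)\in L$. Then $i_P\geq q$.
\end{lemma}

\begin{lemma}\label{rat}
Let $P\in S$ be a rational point. Then $i_P\geq qn'_P$. If $n_P\leq3$, then
\[
i_P\geq qn'_P+(n_P-2)(n_P-3).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{fine}]
Two distinct rational lines can meet only at a rational point, and they do so transversally. Hence $\Lambda^2=m(2-d)+\sum n_P(n_P-1)$, where sums with no indication run over the rational points of $S$. It follows that
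\begin{align}
\sum_{P\in S}i_P&=\big((d+q-1)H-\Lambda\big)\cdot\big((d+2q-2)H-\Lambda\big)\notag\\
&=\Delta-m(3d+3q-5)+\sum n_P(n_P-1).\label{total}
\end{align}

Let $L$ be one of the lines counted by $m'$. There is exactly one point $P\in L$ with $F(P)\in L$. If $P$ is rational, then $L$ is one of the $n'_P$ non-rational lines through $P$. If $P$ is not rational, then Lemma \ref{nonrat} applies, and $P$ determines $L$ as the line joining $P$ and $F(P)$. So the two lemmas give
\begin{equation}\label{lower}
\sum_{P\in S}i_P\geq m'q+\sum_{n_P\leq3}(n_P-2)(n_P-3).
\end{equation}

Finally, each rational line has $q+1$ rational points, so $\sum n_P=m(q+1)$. From the identity $(n-2)(n-3)=n(n-1)-4n+6$ we get
\begin{equation}\label{count}
\sum(n_P-2)(n_P-3)=\sum n_P(n_P-1)-4m(q+1)+6N .
\end{equation}
When we combine (\ref{total}), (\ref{lower}) and (\ref{count}), the terms $\sum n_P(n_P-1)$ cancel, and what remains is the assertion.
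\end{proof}

\begin{proof}[Proof of Lemma \ref{nonrat}]
A rational line through $P$ would contain $F(P)\neq P$, so it would coincide with $L$. Hence $P\notin\Lambda$, and $i_P=\dim_K\OO_{S,P}/(h_1,h_2)$. In a chart containing $P$, parametrize $L$ by $y=P+\tau w$. Then
\[
y+tv=(1-t)(P+\tau w)+tF(P)+t\tau^qw^q .
\]
Without its last summand, the right hand side is a point of $L$. So all the $h_k$ vanish on $L$ to order at least $q$ at $P$. Therefore $\OO_{S,P}/(h_1,h_2)$ maps onto $K[\tau]/(\tau^q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rat}]
We write $r,n,n'$ for $r_P,n_P,n'_P$, and we use the notation of (\ref{psi}). Let $\lambda(y)$ be the product of the linear equations of the $n$ rational lines through $P$. Put
\[
a=\psi_1/\lambda,\qquad b=(\psi_1+\psi_2)/\lambda .
\]
Then $i_P=\dim_KK[[y_1,y_2]]/(a,b)$. By Lemma \ref{local}, $a$ has multiplicity exactly $\rho=r-n$. Recall that $\rho\geq n'$.

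\smallskip\noindent
{\bf Step 1.} {\sl Along a non-rational line $L\subset S$ through $P$, both $a$ and $b$ vanish to order at least $\rho+q-1$. If $r=2$ and $\varphi_3=0$, then $\psi_1+\psi_2$ vanishes along $L$ to order at least $q+3$.}

\smallskip
Parametrize $L$ by $y=\tau w$, so that $\varphi(\tau w)=0$. Let $G(\tau)=d\varphi_{\tau w}(w^q)$; its order is at least $r-1$. On $L$, formula (\ref{psi}) becomes
\[
\sum_k\psi_k\,t^k\equiv t\,\tau^q\,G\big((1-t)\tau\big)\mod\tau^{2q}.
\]
So each $\psi_k$ has order at least $q+r-1$ on $L$, whereas $\lambda$ has order exactly $n$. This proves the first assertion. If $r=2$ and $\varphi_3=0$, then $G(\tau)\equiv c\tau$ modulo $\tau^3$, for a constant $c$. So $\psi_k$ has order at least $q+3$ on $L$ for every $k\geq3$. The same holds for $\psi_1+\psi_2=-\sum_{k\geq3}\psi_k$.

\smallskip\noindent
{\bf Step 2.} {\sl Assume that $b\in\mm^\beta$, and that $b$ vanishes to order at least $\beta+q-1$ along each of the $n'$ non-rational lines. Then $i_P\geq\rho\beta+n'(q-1)$.}

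\smallskip
Blow up $P$, and let $\Gamma$ be the exceptional curve. The total transforms of $a=0$ and $b=0$ are $\rho\Gamma+A'$ and $\beta\Gamma+B'$. Here $A'$ and $B'$ are effective, $A'$ does not contain $\Gamma$, and $A'\cdot\Gamma=\rho$. Hence
\[
i_P=\rho\beta+\sum_{Q\in\Gamma}(A'\cdot B')_Q .
\]
The strict transforms of the $n'$ lines meet $\Gamma$ transversally at $n'$ distinct points. At each of them, the equations of $A'$ and $B'$ vanish to order at least $q-1$ on the strict transform of the line, by Step 1 and by our assumption. So each of these points contributes at least $q-1$.

\smallskip\noindent
{\bf Step 3.} {\sl Conclusion.}

\smallskip
Assume $r\geq3$. By Lemma \ref{local} and Step 1 we can take $\beta=\rho$. Then
\[
i_P-qn'\geq\rho^2-n'\geq\rho(\rho-1)\geq0 .
\]
If $n\leq3$, then $\rho\geq3-n\geq0$, and so $\rho(\rho-1)\geq(3-n)(2-n)$.

Assume $r=2$ and $n'=0$. We can take $\beta=3-n$, and we get $i_P\geq(2-n)(3-n)$.

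The only other possibility is $r=2$, $n=0$, $n'=2$. In this case $\varphi_2$ is the equation of the two lines, so it divides $\varphi$. Hence $\varphi_3=\ell\varphi_2$ for a rational linear form $\ell$. After the rational projective transformation $(y,z)\mapsto(y,z)/(1-\ell(y))$, we have $\varphi_3=0$. By Lemma \ref{local} and Step 1 we can now take $\beta=4$. This gives $i_P\geq8+2(q-1)=2q+6$, as required.
\end{proof}

It remains to estimate the sum which appears in Proposition \ref{fine}.

\begin{prop}\label{stars}
We have
\[
\sum_{n_P\geq4}(n_P-2)(n_P-3)\leq m\Big(2d-10+\frac{12}{d}\Big).
\]
\end{prop}

\begin{proof}
Let $L$ be a rational line and let $P\in L$ be a rational point with $n_P\geq4$. We use the notation of (\ref{W}), with coordinates such that $x_3=0$ is the tangent plane at $P$. The curve residual to $L$ in the tangent section has multiplicity $r_P-1$ at $P$, and it cuts on $L$ the divisor of $A$. So $A$ vanishes at $P$ to order at least $n_P-1$, and $W_L$ to order at least $n_P-2$.

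Now $W_L$ has $2d-4$ zeros. Adding over the rational lines, we get
\[
\sum_{n_P\geq4}n_P(n_P-2)\leq m(2d-4).
\]
Since $n_P\leq d$, we have $n_P-3\leq n_P(d-3)/d$. So the sum in the statement is at most $m(2d-4)(d-3)/d$.
\end{proof}

Propositions \ref{fine} and \ref{stars} together give (\ref{bound}). This proves part 3 of Theorem \ref{main}.

\section{The bound is attained}\label{eq}

\noindent{\bf The case $d=3$.}

\medskip
Aubry and Voloch observe in \cite[Remark 2.5]{AV} that the scheme $X$ is particularly simple for a cubic surface, and they ask for its relation with the known counts of rational points. The lines counted by $m'$ account exactly for the missing term.

\begin{prop}
Let $S$ be a smooth cubic surface over $\F_q$, with $p>3$. Then
\[
6N=3(q+2)(2q+1)+(m-m')q ,
\]
so (\ref{bound}) is an equality.
\end{prop}

\begin{proof}
Let $U$ be the orthogonal complement of $H$ in $\mathrm{Pic}(S_K)\otimes\mathbf R$, and let $\theta$ be the trace of Frobenius on $U$. Weil's formula reads $N=q^2+(1+\theta)q+1$ (see \cite[\S\ 27]{M}).

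For each of the $27$ lines put $e_L=L-H/3\in U$. Then $e_L\cdot e_{L'}=L\cdot L'-1/3$, and in particular $e_L^2=-4/3$. The Weyl group of type $E_6$ permutes these vectors, and it acts absolutely irreducibly on the six-dimensional space $U$. So the endomorphism $u\mapsto\sum_L(u\cdot e_L)e_L$ is a scalar. Its trace is $-36$, hence the scalar is $-6$. Therefore
\[
-6\theta=\sum_Le_L\cdot e_{F(L)}=-m+m'-9 .
\]
Substituting in Weil's formula, we get $6N=6q^2+15q+6+(m-m')q$.
\end{proof}

\medskip
\noindent{\bf The case $q=p=2d+1$.}

\medskip
The points and the lines of the following surfaces were counted in \cite[\S\ 3]{AV}. We repeat the short computation.

\begin{prop}
Let $q=p=2d+1\geq7$ and let $S$ be the surface $x_0^d+x_1^d=x_2^d+x_3^d$. Then $C$ is reduced, $m=3d^2$, $N=3d^3+6d$, and (\ref{bound}) is an equality.
\end{prop}

\begin{proof}
The $d$-th roots of $1$ and of $-1$ lie in $\F_p$, so the $3d^2$ standard lines of $S$ are rational. The curve $C$ contains all rational lines and has degree $d(d+p-1)=3d^2$. So it is the reduced union of the standard lines, and $m=3d^2$.

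On $\F_p^*$, the function $x\mapsto x^d$ takes each of the values $\pm1$ exactly $d$ times. Hence the equation of $S$ has $6d^4$ solutions in $\F_p^4$ with no zero coordinate, $12d^2$ solutions with exactly two zero coordinates, and no other non-zero solution. Dividing by $p-1=2d$, we find $N=3d^3+6d$.

The right hand side of (\ref{bound}) is
\[
15d^3+3d^2\Big(d+\frac{12}{d}\Big)-m'q=6N-m'q .
\]
So $m'=0$ and equality holds.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AV} {\sc Y. Aubry -- J. F. Voloch}: {\it Rational points on smooth surfaces in $\PP^3$ over finite fields}, preprint, arXiv:2605.09166 (2026).

\bibitem{BR} {\sc T. Bauer -- S. Rams}: {\it Counting lines on projective surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 24} (2023), 1285--1299.

\bibitem{M} {\sc Yu. I. Manin}: Cubic forms, second edition, North-Holland, 1986.

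\bibitem{S} {\sc B. Segre}: {\it The maximum number of lines lying on a quartic surface}, Quart. J. Math. Oxford {\bf 14} (1943), 86--96.

\bibitem{SV} {\sc K.-O. St\"ohr -- J. F. Voloch}: {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) {\bf 52} (1986), 1--19.

\bibitem{V} {\sc J. F. Voloch}: {\it Surfaces in $\PP^3$ over finite fields}, in: Topics in algebraic and noncommutative geometry, Contemp. Math. {\bf 324}, Amer. Math. Soc., 2003, 219--226.

\end{thebibliography}
\end{document}
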